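\documentclass[11pt, a4paper]{amsart}
\usepackage{mathrsfs}
\usepackage{amssymb}
\usepackage{enumitem}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{question}[prop]{Question}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem*{rem*}{Remark}

\newcommand{\se}{\subseteq}
\newcommand{\inv}{^{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\Prob}{\mathrm{Prob}}

\begin{document}
\title{Approximate fixed points without local convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
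\begin{abstract}
An amenable locally compact group has approximate fixed points whenever it acts continuously and affinely on a bounded convex subset of a locally convex space. We determine the locally compact groups for which local convexity can be dropped: they are exactly those that are amenable \emph{as discrete groups}.

For $\sigma$-compact groups, the single space $L^p[0,1]$ with $0<p<1$ suffices to test the property. In particular, a compact group such as $\SO(3)$ can act isometrically on a closed bounded convex subset of $L^p$ without approximate fixed points. The proof runs a critical multiplicative cascade along random partitions of the group.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
Let a topological group $G$ act by affine maps on a bounded convex subset $C\neq\varnothing$ of a Hausdorff topological vector space. The action is \emph{continuous} if the map $G\times C\to C$ is so. It has \emph{approximate fixed points} if there is a net $(x_i)$ in $C$ such that $gx_i-x_i\to 0$ for every $g\in G$. Barroso, Mbombo and Pestov~\cite[Def.~3.1]{BMP} introduced this substitute for fixed points in the absence of compactness, and studied its relation to amenability.

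For a discrete amenable group, averages over F{\o}lner sets are approximately fixed~\cite[Thm.~3.2]{BMP}, and the argument needs no assumption on the ambient space. For an amenable locally compact group, approximate fixed points were obtained in~\cite[Thm.~3.4]{BMP} under two extra hypotheses: $C$ is complete and the space is locally convex. Schneider and Thom~\cite{ST} characterized amenability of general topological groups in related terms, and Pachl~\cite[Thm.~5.1 and \S 6]{Pachl} showed that completeness is superfluous. Both papers work in locally convex spaces. Is this remaining hypothesis superfluous too? If not, which groups can do without it?

One might expect at least the compact groups to be safe. We prove that, on the contrary, the topology of the group is never of any help.

\begin{thmintro}\label{thm:char}
For a locally compact group $G$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
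\item Every continuous affine $G$-action on a non-empty bounded convex subset of a topological vector space has approximate fixed points.\label{it:afp}
\item The group $G$ is amenable as a discrete group.\label{it:disc}
\end{enumerate}
\end{thmintro}

\noindent
(For instance, a connected Lie group satisfies these conditions if and only if it is solvable.)

\medskip
No exotic space is needed to witness the failure. For $0<p<1$, write $\|f\|_p^p=\int|f|^p$, and recall that $\|f-f'\|_p^p$ is a complete metric on $L^p$.

\begin{thmintro}\label{thm:Lp}
Let $G$ be a locally compact $\sigma$-compact group and let $0<p<1$. Let $S\se G$ be a finite symmetric set generating a group that is not amenable as a discrete group.

Then there is a continuous linear $G$-representation on $L^p[0,1]$ preserving a closed bounded convex set $C\neq\varnothing$ such that
$$\inf_{f\in C}\ \max_{s\in S}\ \|sf-f\|_p>0.$$
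If $G$ is compact, the representation can be chosen isometric.
\end{thmintro}

This should be compared with Hilbert spaces, where Gheysens and Monod~\cite{GM} proved that fixed points for actions with a bounded orbit characterize the amenability of $G$ as a \emph{topological} group.

\begin{rem*}
It is asked in~\cite[\S 4]{BMP} whether amenable SIN groups have approximate fixed points on complete convex sets, and whether Kakutani's theorem on equicontinuous actions has an approximate analogue on bounded convex sets. The results surrounding these questions concern locally convex spaces, and the role of that hypothesis is not singled out there as a problem. In the generality of the definition given in~\cite{BMP}, Theorem~\ref{thm:Lp} shows that both statements fail already for compact groups.
\end{rem*}

\subsection*{Outline of the proof for compact groups}
The simplex of finitely supported probability measures $\mu$ on $G$ has no approximate fixed points in the $\ell^1$-norm, because $S$ generates a non-amenable group. But the action on $\ell^1(G)$ is not continuous, so we have to weaken the topology. Any locally convex topology for which the action is continuous will make fine discretizations of the Haar measure almost invariant.

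We therefore look at a measure with a resolution that depends on its mass. Take finer and finer partitions $\sP_1,\sP_2,\ldots$ of $G$. Roughly speaking, we use $\sP_k$ to inspect the part of $\mu$ that consists of lumps of mass about $2^{-k}$. There are few such lumps. If $\sP_k$ is fine enough, the moves of $S$ between them lift to the discrete group generated by $S$, where non-amenability applies.

This inspection is not linear in $\mu$, and the second step is to have it carried out by a linear map. Each cell of each partition is killed with probability $1/2$, and the surviving mass is doubled at every step. The square function of the resulting martingale is of weak type $(1,1)$, which gives boundedness in $L^p$. A second moment estimate shows that it also sees each portion of $\mu$ at the required resolution.

\subsection*{About the non-compact case}
When $G$ is not compact, the partitions have to be fine for the right uniform structure, whereas $G$ acts on the left. We cannot expect them to have an invariant distribution. We obtain a weak substitute for invariance by choosing their scale at random. Equivariance is restored only at the end, by integrating all translates of the construction against a moderate measure in the sense of~\cite{GM}.

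\section{An initial example}\label{sec:example}
For the rotation group, two classical results give an explicit example. It is not used in the proof of the general case.

Let $G=\SO(3)$ act on $L^p(G)$ by left translations. For a unit vector $v\in\RR^3$, set
$$f_v(g)=\frac{\langle ge_1,v\rangle}{\langle ge_2,v\rangle}.$$
The group permutes these functions. Let $r_\theta$ be the rotation of angle $\theta$ around $e_3$. For almost every $g$, we have $f_v(gr_\theta)=\cot(\alpha-\theta)$ for some $\alpha$ depending on $g$ and $v$. By the circular form of Boole's identity, any convex combination of functions $\theta\mapsto\cot(\alpha-\theta)$ has the standard Cauchy distribution when $\theta$ is uniform; see~\cite{PW}, and~\cite{PM} for this application to ratios. Hence the closed convex hull $C$ of the $f_v$ in $L^p(G)$ consists of standard Cauchy variables. In particular it is bounded.

By Drinfeld's theorem~\cite{Drinfeld}, there are a finite set $S\se G$ and $c>0$ such that $\sum_{s\in S}\|su-u\|_2^2\geq c\|u\|_2^2$ for all $u\in L^2(G)$ of mean zero. For $f\in C$, the function $u=\arctan f$ has mean zero and variance $\pi^2/12$. Since $|\arctan a-\arctan b|^2\leq\pi^{2-p}|a-b|^p$, we conclude that
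$$\sum_{s\in S}\|sf-f\|_p^p\geq c\,\pi^p/12\qquad\text{for all }f\in C.$$

A general group offers neither a circle subgroup nor a spectral gap, and we now start afresh.

\section{Moderate measures}\label{sec:moderate}
In Sections~\ref{sec:moderate} to~\ref{sec:cascade}, the group $G$ is locally compact and second countable.

Measures as in the next lemma are called \emph{moderate} in~\cite{GM}, where they are obtained from length functions. We include a short construction by convolution.

\begin{lem}\label{lem:moderate}
There is a probability measure $m$ on $G$, equivalent to the Haar measure, with the following property. For every compact $K\se G$ there is $A<\infty$ such that $gm\leq Am$ for all $g\in K$.
\end{lem}

\begin{proof}
Let $\alpha$ and $\beta$ be probability measures with continuous densities with respect to a left Haar measure, the first density being compactly supported and the second strictly positive. Then $\alpha*\beta$ has a continuous strictly positive density. The densities of $g\alpha$ for $g\in K$ are uniformly bounded and supported in a fixed compact set. Hence $g\alpha\leq A'\,\alpha*\beta$ for some $A'$. The measure $m=\sum_{n\geq0}2^{-n-1}\alpha*\beta^{*n}$ thus satisfies $gm\leq 2A'm$.
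\end{proof}

\begin{lem}\label{lem:cont}
For any probability space $(\Omega,\PP)$, the formula
$$(gf)(t,\omega)=f(g\inv t,\omega)$$
defines a continuous representation of $G$ on $L^p(G\times\Omega,m\otimes\PP)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:moderate}, these operators are well defined and uniformly bounded on compact subsets of $G$. Orbit maps are continuous on the dense subspace spanned by products of a function in $C_c(G)$ with one in $L^\infty(\Omega)$. These two facts imply joint continuity.
\end{proof}

\section{Random partitions}\label{sec:partitions}
In this section and the next two, the letters $\mu,\nu,\sigma$ denote \emph{finitely supported} real measures on $G$. We write $\|\nu\|$ for the $\ell^1$-norm and $\Prob$ for the set of finitely supported probability measures.

Fix a finite symmetric set $S\se G$ generating a non-amenable group. Fix also a compact identity neighbourhood $U$, and call \emph{admissible} the conjugates $S'=g\inv Sg$ with $g\in U$. Their union $Q$ is a compact symmetric set. By Reiter's criterion, there is $h>0$ such that
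\begin{equation}\label{eq:reiter}
\sum_{s\in S'}\|su-u\|\geq h\|u\|
\end{equation}
for every finitely supported positive measure $u$ on the group generated by $S'$. The same $h$ serves for all conjugates $S'$.

Given a partition $\sP$ of $G$, we denote by $\sP(x)$ the cell containing $x$ and we set
$$\|\nu\|_{\sP}=\sum_{P\in\sP}|\nu(P)|\ \leq\ \|\nu\|.$$
The partition is \emph{$V$-small} if $PP\inv\se V$ for every cell $P$. The first lemma says that~\eqref{eq:reiter} remains visible through a fine partition, as long as few cells are occupied.

\begin{lem}\label{lem:expansion}
For every $M\geq 1$ there is an identity neighbourhood $V$ with the following property. Let $\sP$ be a $V$-small partition and let $\nu$ be a positive measure whose support meets at most $M$ cells. Then
$$\sum_{s\in S'}\|s\nu-\nu\|_{\sP}\geq h\|\nu\|$$
for every admissible $S'$.
\end{lem}

\begin{proof}
Choose $V$ such that, for every admissible $S'$, all $n\leq 2M$ and all $s_1,\ldots,s_n\in S'$,
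\begin{equation}\label{eq:words}
e\in(Vs_nV)\cdots(Vs_1V)\quad\Longrightarrow\quad s_n\cdots s_1=e.
\end{equation}
For $S$ itself, this is a condition on finitely many words and holds for some $V_0$. It then suffices to take $V$ with $gVg\inv\se V_0$ for all $g$ in the compact set~$U$.

Form a finite multigraph with one edge from $\sP(x)$ to $\sP(sx)$, labelled $s$, for each $x$ in the support of $\nu$ and each $s\in S'$. The vertices are the cells that occur in this way. An edge traversed backwards has the inverse label. Every edge has an endpoint among the $M$ occupied cells, so that a simple cycle has length at most $2M$.

Consider such a cycle $P_0,\ldots,P_n=P_0$, with labels $s_1,\ldots,s_n$. Pick $x_i\in P_i$ with $x_n=x_0$. Since $P_i$ meets $s_iP_{i-1}$, we have $x_i\in Vs_iVx_{i-1}$. Therefore $s_n\cdots s_1=e$ by~\eqref{eq:words}.

Using a spanning forest, we can thus assign to each vertex $P$ an element $\ell(P)$ of the group generated by $S'$ in such a way that $\ell(\sP(sx))=s\,\ell(\sP(x))$ along every edge. Let $u$ be the image of $\nu$ under $x\mapsto\ell(\sP(x))$. The image of $s\nu$ under the same map is $su$. As the map is constant on cells, $\|su-u\|\leq\|s\nu-\nu\|_{\sP}$. We conclude by~\eqref{eq:reiter}.
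\end{proof}

\begin{defn}
A \emph{random partition} of $G$ is the partition into the fibres of $H(\omega,\cdot)$, where $H\colon\Omega\times G\to\NN$ is a measurable map and $\Omega$ is a standard probability space. The value of $H$ on a cell is its \emph{index}, and we write $x\sim y$ if $x$ and $y$ lie in the same cell. The random partition is \emph{continuous} if
$$\sup_{x\in G}\PP(x\not\sim ux)\longrightarrow0\qquad\text{as }u\to e.$$
\end{defn}

We enlarge the probability space whenever new independent choices are needed. Observe that the common refinement of two continuous random partitions is continuous.

\begin{lem}\label{lem:random}
Let $\sQ$ be a continuous random partition, $V$ an identity neighbourhood and $\delta>0$. There is a continuous $V$-small random partition refining $\sQ$ such that
$$\PP\big(\text{exactly one of }x\sim y\text{ and }sx\sim sy\text{ holds}\big)\leq\delta$$
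for all $x,y\in G$ and $s\in Q$.
\end{lem}

\begin{proof}
We first construct a continuous $V$-small random partition by the ``first arrival'' rule familiar from~\cite{Broder, CKR}. Let $W$ be a compact identity neighbourhood with $W\inv W\se V$ and let $\varrho$ be a right Haar measure. Take a Poisson process on $G\times\RR_+$ of intensity $\varrho\otimes dt$, and enumerate its points measurably. Almost surely, for all $x$, the set $Wx\times\RR_+$ contains a unique point of the process with least second coordinate. Let $H(\omega,x)$ be the number of that point. If $x\sim y$, then $Wx$ meets $Wy$ and hence $xy\inv\in V$. Moreover,
$$\PP(x\sim ux)=\frac{\varrho(Wx\cap Wux)}{\varrho(Wx\cup Wux)}=\frac{\varrho(W\cap Wu)}{\varrho(W\cup Wu)},$$
which does not depend on $x$ and tends to $1$ as $u\to e$.

We now randomize the scale. Set $V_0=G$ and $V_1=V$. Given $V_j$ with $j\geq1$, the above provides a continuous $V_j$-small random partition $\sQ_j$ refining $\sQ$. Choose an identity neighbourhood $V_{j+1}$ such that every element $u$ of $sV_{j+1}s\inv$, for $s\in Q\cup\{e\}$, satisfies
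$$u\in V_j\qquad\text{and}\qquad\sup_x\PP\big(\sQ_j(x)\neq\sQ_j(ux)\big)\leq\delta/4.$$
Our partition is $\sQ_j$, where $j$ is chosen independently and uniformly in $\{1,\ldots,J\}$ for some $J\geq4/\delta$. It is continuous, $V$-small and refines $\sQ$.

Fix $x,y,s$ and put $u=yx\inv$, so that $sy=(sus\inv)sx$. If $u\in V_{j+1}$, both relations $x\sim y$ and $sx\sim sy$ hold in $\sQ_j$ with probability at least $1-\delta/2$. If $u\notin V_{j-1}$, neither $u$ nor $sus\inv$ is in $V_j$ and both relations fail. At most two values of $j$ escape these cases. The probability in question is thus at most $\delta/2+2/J\leq\delta$.
\end{proof}

Put $\eps=h/(2h+8|S|)$. Starting from the trivial partition and applying Lemma~\ref{lem:random} repeatedly, we fix once and for all random partitions $\sP_k$ for $k\geq1$, with relations $\sim_k$, such that:
\begin{enumerate}[label=(P\arabic*)]
\item $\sP_{k+1}$ refines $\sP_k$;\label{P:nested}
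\item $\sP_k$ satisfies the conclusion of Lemma~\ref{lem:expansion} for $M=\lceil4^k/\eps\rceil$;\label{P:small}
\item for all $x,y\in G$ and $s\in Q$, the probability that exactly one of $x\sim_k y$ and $sx\sim_k sy$ holds is at most $\eps4^{-k}$.\label{P:stable}
\end{enumerate}

\section{The layers of a measure}\label{sec:layers}
We shall cut each $\mu\in\Prob$ into layers, the $k$-th of which is to be inspected through $\sP_k$. The cutting must depend on $\mu$ in a Lipschitz manner, which is why we use cumulative sums.

Given a sequence $r=(r_k)_{k\geq1}$ of non-negative numbers, write $R_k=r_1+\cdots+r_k$, with $R_0=0$, and define
$$w_k=\min(R_k,1)-\min(R_{k-1},1).$$
Thus $0\leq w_k\leq r_k$ and $\sum_kw_k\leq1$, with equality as soon as some $R_k\geq1$.

\begin{lem}\label{lem:lip}
Let $r,r'$ be two such sequences, and suppose that there is a least index $\kappa$ with $\max(R_\kappa,R'_\kappa)\geq1$. Then
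$$\sum_{k\geq1}|w_k-w'_k|\leq2\sum_{k\leq\kappa}|r_k-r'_k|.$$
\end{lem}

\begin{proof}
We may assume $R_\kappa\geq1$. Then $\sum w_k=1\geq\sum w'_k$ and $w_k=0$ for $k>\kappa$, so that the left hand side is at most $2\sum_{k\leq\kappa}(w_k-w'_k)_+$. For $k<\kappa$ we have $w_k-w'_k=r_k-r'_k$. Finally, $w_\kappa=1-R_{\kappa-1}\leq r_\kappa$ and $w'_\kappa=\min(r'_\kappa,1-R'_{\kappa-1})$, whence
$$(w_\kappa-w'_\kappa)_+\leq|r_\kappa-r'_\kappa|+\sum_{k<\kappa}(r'_k-r_k)_+.$$
Adding up gives the claim.
\end{proof}

For $\mu\in\Prob$ and $x\in G$, we apply this to the sequence
$$r^\mu_k(x)=2^k\mu\big(\sP_k(x)\big).$$
By~\ref{P:nested}, the resulting functions $R_k^\mu$ and $w_k^\mu$ are constant on the cells of $\sP_k$, and $r^\mu_{k+1}\leq2r^\mu_k$. On the support of $\mu$ we have $R_k^\mu\to\infty$. Therefore the \emph{layers} $\mu_k=w^\mu_k\cdot\mu$ are positive measures with sum $\mu$.

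\medskip
Consider now two measures $\mu,\mu'\in\Prob$ and put $\sigma=\mu+\mu'$. Let $\sT$ be the set of pairs $(k,P)$ such that $P\in\sP_k$, $\sigma(P)>0$ and
$$\max\big(R^\mu_{k-1},R^{\mu'}_{k-1}\big)<1\quad\text{on }P.$$
For $x$ in the support of $\sigma$, let $\kappa(x)$ be the index of Lemma~\ref{lem:lip} for the sequences $r^\mu(x)$ and $r^{\mu'}(x)$. Then $(k,\sP_k(x))\in\sT$ if and only if $k\leq\kappa(x)$. In particular $\sT$ is finite, and it is closed under passing to ancestors in the tree of cells.

Both $R^\mu_\kappa$ and $R^{\mu'}_\kappa$ are at most $3$, because $R_1\leq2$ and $R_k\leq3R_{k-1}$ for $k\geq2$. Hence, for every $B\se G$,
\begin{equation}\label{eq:carleson}
\sum_{(k,P)\in\sT}2^k\sigma(P)\,\sigma(P\cap B)=\int_B\big(R^\mu_\kappa+R^{\mu'}_\kappa\big)\,d\sigma\leq6\,\sigma(B).
\end{equation}
We measure the discrepancy between $\mu$ and $\mu'$ by the random variable
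$$D(\mu,\mu')=\sum_{(k,P)\in\sT}2^k\big(\mu(P)-\mu'(P)\big)^2.$$

\begin{lem}\label{lem:compare}
We have $\sum_k\|\mu_k-\mu'_k\|_{\sP_k}\leq11\sqrt{D(\mu,\mu')}$.
\end{lem}

\begin{proof}
Set $L=\sum_{(k,P)\in\sT}2^k\sigma(P)\,|\mu(P)-\mu'(P)|$. For $P\in\sP_k$, write $w$ and $w'$ for the values of $w^\mu_k$ and $w^{\mu'}_k$ on $P$. Then
$$|\mu_k(P)-\mu'_k(P)|\leq|w-w'|\,\sigma(P)+\min(w,w')\,|\mu(P)-\mu'(P)|.$$
We sum over $k$ and $P$. By Lemma~\ref{lem:lip}, the first terms contribute
$$\int\sum_k|w^\mu_k-w^{\mu'}_k|\,d\sigma\leq2\int\sum_{k\leq\kappa}|r^\mu_k-r^{\mu'}_k|\,d\sigma=2L.$$
The second term vanishes unless $(k,P)\in\sT$, and $\min(w,w')\leq2^k\sigma(P)$. These terms thus contribute at most $L$. Finally, $L^2\leq12\,D(\mu,\mu')$ by the Cauchy--Schwarz inequality and~\eqref{eq:carleson} with $B=G$. It remains to note that $3\sqrt{12}<11$.
\end{proof}

\begin{prop}\label{prop:D}
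For every $\mu\in\Prob$ and every admissible $S'$,
$$\sum_{s\in S'}\EE\sqrt{D(\mu,s\mu)}\geq h/22.$$
\end{prop}

\begin{proof}
First, taking layers almost commutes with translation by $s\in S'$. Indeed, Lemma~\ref{lem:lip} gives
\begin{align*}
\sum_k\|(s\mu)_k-s(\mu_k)\|&=\int\sum_k\big|w^{s\mu}_k(sx)-w^\mu_k(x)\big|\,d\mu(x)\\
&\leq2\int\sum_k\big|r^{s\mu}_k(sx)-r^\mu_k(x)\big|\,d\mu(x).
\end{align*}
Here $r^{s\mu}_k(sx)=2^k\mu\{y:sx\sim_ksy\}$ and $r^\mu_k(x)=2^k\mu\{y:x\sim_ky\}$. Therefore~\ref{P:stable} implies
\begin{equation}\label{eq:commute}
\EE\sum_k\|(s\mu)_k-s(\mu_k)\|\leq2\sum_{k\geq1}2^k\eps4^{-k}=2\eps.
\end{equation}

Next, let $\nu_k$ be the restriction of $\mu_k$ to the cells $P\in\sP_k$ with $\mu(P)\geq\eps4^{-k}$. There are at most $4^k/\eps$ of them. On the other cells $w^\mu_k\leq r^\mu_k\leq\eps2^{-k}$, so that $\|\mu_k-\nu_k\|\leq\eps2^{-k}$. Applying~\ref{P:small} to each $\nu_k$ and summing over $k$, we find
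\begin{equation}\label{eq:expand}
\sum_{s\in S'}\sum_k\|s(\mu_k)-\mu_k\|_{\sP_k}\geq h(1-\eps)-2|S|\eps.
\end{equation}

By Lemma~\ref{lem:compare}, \eqref{eq:commute} and~\eqref{eq:expand},
$$11\sum_{s\in S'}\EE\sqrt{D(\mu,s\mu)}\geq h-(h+4|S|)\eps=h/2.\qedhere$$
\end{proof}

\section{A critical cascade}\label{sec:cascade}
We now construct a linear map from measures to random variables that detects $D$. The weights below form a multiplicative cascade of the kind studied in~\cite{KP}. The upper bound is the usual stopping argument for square functions~\cite{Burkholder}, and the lower bound is a second moment computation on a tree, as in~\cite{Lyons}.

Take uniform signs $\xi_{k,n}=\pm1$ and standard Gaussians $\gamma_{k,n}$ for $k\geq1$ and $n\in\NN$, all independent of each other and of the partitions. If $P\in\sP_k$ has index $n$, we write $\xi_{k,P}$ and $\gamma_{k,P}$ for these variables. Let $(\Omega,\PP)$ be a standard probability space carrying all our random objects. Define $Z_0=1$ and
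$$Z_k(x)=\prod_{j=1}^k\big(1+\xi_{j,\sP_j(x)}\big),\qquad X_x=\sum_{k\geq1}Z_{k-1}(x)\,\gamma_{k,\sP_k(x)}.$$
For each $x$, almost surely $Z_k(x)$ vanishes for large $k$ and the sum is finite. We set $X_x=0$ on the exceptional event. The map $(x,\omega)\mapsto X_x(\omega)$ is then measurable.

Extend $X$ linearly by $X(\nu)=\sum_x\nu(\{x\})X_x$. Since $Z_{k-1}$ is constant on the cells of $\sP_k$, we can define $\Sigma(\nu)\geq0$ by
$$\Sigma(\nu)^2=\sum_{k\geq1}\ \sum_{P\in\sP_k}Z_{k-1}(P)^2\,\nu(P)^2.$$
Given the partitions and the signs, $X(\nu)$ is a centred Gaussian of variance $\Sigma(\nu)^2$. In other words,
\begin{equation}\label{eq:gauss}
X(\nu)\ \text{ has the same law as }\ \gamma\,\Sigma(\nu),
\end{equation}
where $\gamma$ is an independent standard Gaussian.

\begin{prop}\label{prop:upper}
For all $\mu\in\Prob$ and $\lambda>0$, we have $\PP(|X(\mu)|>\lambda)\leq3/\lambda$.
\end{prop}

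\begin{proof}
In view of~\eqref{eq:gauss} and of $\EE|\gamma|\leq1$, it suffices to prove the same bound for $\Sigma(\mu)$. We may assume $\lambda\geq1$, and we condition on the partitions.

The variables $M_k=\int Z_k\,d\mu$ form a non-negative martingale with $M_0=1$ and $M_k\leq2M_{k-1}$. Its increments are
$$M_k-M_{k-1}=\sum_{P\in\sP_k}Z_{k-1}(P)\,\mu(P)\,\xi_{k,P}.$$
Their conditional variances $v_k$ thus satisfy $\sum_kv_k=\Sigma(\mu)^2$. Let $\theta$ be the first $k$ with $M_k>\lambda$. The maximal inequality gives $\PP(\theta<\infty)\leq1/\lambda$. The stopped martingale has mean one and is bounded by $2\lambda$, so that
$$\EE\sum_{k\leq\theta}v_k\leq\sup_k\EE M_{k\wedge\theta}^2\leq2\lambda.$$
Hence $\PP(\Sigma(\mu)>\lambda)\leq1/\lambda+2\lambda/\lambda^2=3/\lambda$.
\end{proof}

\begin{prop}\label{prop:lower}
For every $0<p<1$ there is $c>0$ such that
$$\sum_{s\in S'}\EE\,|X(s\mu-\mu)|^p\geq c$$
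for all $\mu\in\Prob$ and all admissible $S'$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:D}, there is $s\in S'$ with $\EE D(\mu,s\mu)\geq2b$, where $b=\frac12(h/22|S|)^2$. Let $\sigma$ and $\sT$ be associated to $\mu$ and $\mu'=s\mu$ as in Section~\ref{sec:layers}, and consider
$$T=\sum_{(k,P)\in\sT}Z_{k-1}(P)^2\big(\mu(P)-\mu'(P)\big)^2\ \leq\ \Sigma(s\mu-\mu)^2.$$
Write $\EE'$ for the expectation conditional on the partitions, which determine $\sT$. Since $\EE'Z_{k-1}(P)^2=2^{k-1}$, we have $\EE'T=D(\mu,s\mu)/2$ and therefore $\EE T\geq b$.

We claim that $\EE'T^2\leq90$. Given $(k,P)$ and $(l,P')$ in $\sT$, let $n$ be the number of levels $1\leq j<\min(k,l)$ at which $P$ and $P'$ lie in the same cell of $\sP_j$. By~\ref{P:nested}, these levels are $1,\ldots,n$. The second and fourth moments of $1+\xi$ being $2$ and $8$, we have
$$\EE'\big[Z_{k-1}(P)^2Z_{l-1}(P')^2\big]=2^{k-1}2^{l-1}2^n=2^{k-1}2^{l-1}\Big(1+\sum_{j=1}^n2^{j-1}\Big).$$
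Put $a_{k,P}=2^{k-1}\sigma(P)^2$. Using $|\mu(P)-\mu'(P)|\leq\sigma(P)$, we obtain
$$\EE'T^2\leq\Big(\sum_{(k,P)\in\sT}a_{k,P}\Big)^2+\sum_{j\geq1}\sum_{B\in\sP_j}2^{j-1}\Big(\sum_{\substack{(k,P)\in\sT\\ k>j,\ P\se B}}a_{k,P}\Big)^2.$$
By~\eqref{eq:carleson}, the sum of all $a_{k,P}$ is at most $6$, and the innermost sum is at most $3\sigma(B)$. The latter sum is empty unless $(j,B)\in\sT$. Thus
$$\EE'T^2\leq36+9\sum_{(j,B)\in\sT}a_{j,B}\leq90,$$
as claimed.

The Paley--Zygmund inequality now yields $\PP(T\geq b/2)\geq b^2/360$. By~\eqref{eq:gauss}, the proposition holds with $c=\EE|\gamma|^p\,(b/2)^{p/2}\,b^2/360$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:char} and~\ref{thm:Lp}}\label{sec:proofs}
We begin with Theorem~\ref{thm:Lp}. Let $\Gamma$ be the group generated by $S$. The Kakutani--Kodaira theorem~\cite[Thm.~8.7]{HR} states that, in a $\sigma$-compact locally compact group, any countable intersection of identity neighbourhoods contains a compact normal subgroup $N$ with $G/N$ second countable. We can thus arrange $N\cap\Gamma=\{e\}$. Upon replacing $G$ by $G/N$, we assume that $G$ is second countable.

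Let $m$ be as in Lemma~\ref{lem:moderate}; if $G$ is compact, take the normalized Haar measure. Consider the continuous representation on $L^p(G\times\Omega,m\otimes\PP)$ given by Lemma~\ref{lem:cont}, which is isometric in the compact case. The underlying probability space is standard and has no atoms, so that this space is isometric to $L^p[0,1]$. For $\mu\in\Prob$, define
$$f_\mu(t,\omega)=X(t\inv\mu)(\omega).$$
The map $\mu\mapsto f_\mu$ is affine and $gf_\mu=f_{g\mu}$. By Proposition~\ref{prop:upper},
\begin{equation}\label{eq:weak}
(m\otimes\PP)\big(|f_\mu|>\lambda\big)\leq3/\lambda\qquad\text{for all }\lambda>0.
\end{equation}
Since $p<1$, the functions $f_\mu$ form a bounded subset of $L^p$. Its closure $C$ is a non-empty closed bounded convex $G$-invariant set.

For $t\in U$, apply Proposition~\ref{prop:lower} to the measure $t\inv\mu$ and the admissible set $t\inv St$. This gives
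$$\sum_{s\in S}\|sf_\mu-f_\mu\|_p^p\geq\int_U\sum_{s\in S}\EE\,\big|X\big((t\inv st)\,t\inv\mu-t\inv\mu\big)\big|^p\,dm(t)\geq c\,m(U)>0.$$
The inequality extends to $C$ by continuity, and Theorem~\ref{thm:Lp} follows.

\bigskip
We turn to Theorem~\ref{thm:char}. The implication \ref{it:disc}$\Rightarrow$\ref{it:afp} is the F{\o}lner argument of~\cite{BMP}, which we recall. Fix $x\in C$ and let $x_F=|F|\inv\sum_{t\in F}tx$ for a finite set $F\se G$. Then
$$gx_F-x_F\ \in\ \frac{|gF\setminus F|}{|F|}\,(C-C).$$
As $C-C$ is bounded, this tends to zero along a F{\o}lner net.

Conversely, suppose that $G$ is not amenable as a discrete group. Then some finite symmetric set $S$ generates a non-amenable subgroup. Let $H<G$ be an open $\sigma$-compact subgroup containing $S$, and let $C\se L^p[0,1]$ be given by Theorem~\ref{thm:Lp} for $H$. Consider the space of all maps $F\colon G\to L^p[0,1]$ such that $F(tk)=k\inv F(t)$ for $t\in G$ and $k\in H$. We endow it with the topology of pointwise convergence and the action $(gF)(t)=F(g\inv t)$.

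Each $g$ acts continuously. Moreover, $(gF)(t)=(t\inv gt)F(t)$ whenever $g$ lies in the open subgroup $tHt\inv$, and hence the action is jointly continuous. The maps with values in $C$ form a non-empty bounded convex invariant set. Evaluation at $e$ is continuous, linear and $H$-equivariant, so it would carry approximate fixed points of this set to approximate fixed points of $H$ in $C$. There are none, and thus~\ref{it:afp} fails. This proves Theorem~\ref{thm:char}.

\section{Remarks and questions}\label{sec:rems}

\begin{rem}
The functions $f_\mu$ do not depend on $p$. By~\eqref{eq:weak}, their convex hull is bounded in weak $L^1$, so that convergence in measure agrees on it with convergence in $L^p$ for every $p<1$. A single set $C$ therefore serves for all $0<p<1$, and also for $L^0$. The range of exponents cannot be enlarged: for $p\geq1$, all amenable locally compact groups have approximate fixed points on closed bounded convex sets by~\cite[Thm.~3.4]{BMP}.
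\end{rem}

The example of Section~\ref{sec:example} lives in the regular representation, whereas the general construction uses infinite multiplicity through the auxiliary space $\Omega$.

\begin{question}
Let $G$ be a compact group that is not amenable as a discrete group, and let $0<p<1$. Does $L^p(G)$ itself contain a non-empty invariant bounded convex set without approximate fixed points?
\end{question}

We used the Haar measure both to build the partitions and to obtain continuity. Our method thus says nothing beyond the locally compact case.

\begin{question}
Is there a Polish group that satisfies condition~\ref{it:afp} of Theorem~\ref{thm:char} and is not amenable as a discrete group?
\end{question}

\end{document}
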